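# The Limits of Stackelberg Routing: Why SCALE Is Worst-Case Optimal in General Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Stackelberg routing, a leader routes an $\alpha$ fraction of the traffic and the remaining users route selfishly. The best known guarantees for general networks come from SCALE, the strategy that simply follows a scaled-down optimal flow. We prove that no strategy has a better guarantee, even if the leader has unlimited computational power and may choose which users to control. This determines the Price of Anarchy under an optimal leader in multicommodity networks, for every $\alpha$ and every scale-closed class of latency functions containing the constants. Its value is the Price of Anarchy formula of $\theta$-free-flow games at $\theta=(1-\alpha)/\alpha$. It equals $1+(1-\alpha)/(1+2\sqrt{1-\alpha})$ for affine latencies and grows as $(1-\alpha)p/\ln p$ for polynomials of degree $p$. We also show that the known bicriteria factor $1+\sqrt{1-\alpha}$ cannot be improved by any strategy. For polynomial latencies, the same exact value holds in single-commodity networks if the leader may not exceed the optimal flow on any edge.

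## 1. Introduction

A growing share of the vehicles in a city do not choose their own routes. Delivery vans, ride-hailing cars and driverless fleets follow a dispatcher, while the commuters around them take whichever road is fastest. A public-minded dispatcher could use her vehicles to relieve congestion for everyone. How much can she achieve with, say, half of the traffic?

The standard measure is the Price of Anarchy (PoA), the worst-case ratio between the total delay at equilibrium and the optimal one. Without a dispatcher, it is $4/3$ for affine latencies and about $2.15$ for quartic ones (Roughgarden and Tardos 2002, Roughgarden 2003). With a *leader* controlling an $\alpha$ fraction of the flow, Roughgarden (2004) found the exact answer for parallel links with affine latencies, namely $4/(3+\alpha)$.

For general networks, the best known guarantees belong to SCALE, which computes an optimal flow and multiplies it by $\alpha$ (Karakostas and Kolliopoulos 2009, Bonifaci et al. 2010). For affine latencies and $\alpha=1/2$, this places the answer between $1.1429$ and $1.2071$. SCALE does not even look at how the other users will react. A more careful leader could take over the users whose optimal routes are least attractive, concentrate her fleet in one district, or congest a shortcut on purpose.

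*Can any such strategy improve on the guarantee of SCALE?* We show that none can. Our starting point is the work of Benita et al. (2020) on $\theta$-free-flow games, in which the routes of each user have uncongested lengths within a factor $1+\theta$ of one another. Their key idea is that this restriction adds a single inequality to the dual of the linear program describing the PoA, and that the tight dual constraints then describe the worst instances. Their model has no leader, but SCALE produces the very same dual inequality. We turn the two tight constraints into networks in which all the additional freedom of the leader is useless.

### 1.1. Our Contribution

Theorem 1 determines the PoA under an optimal leader in general networks. The upper bound is attained by SCALE and is essentially known. The new part is a matching lower bound against *every* strategy. It uses a random network in which the load of almost every congestible edge depends on the routing through a single number. Theorem 2 uses the same network to show that the bicriteria bound of Bonifaci et al. (2010) is optimal.

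Theorem 3 gives the value for polynomial latencies (see Table 1). Theorem 4 shows that a single commodity suffices in two settings:

- networks, when the leader never exceeds the optimal flow on an edge, a class of strategies that includes SCALE and Largest Latency First (LLF);
- symmetric congestion games, for an unrestricted leader.

We do not determine the value for an unrestricted leader in single-commodity networks.

**Table 1.** PoA under an optimal leader for polynomial latencies of degree $p$. "Two links" is the lower bound of Example 1. "General" was known as an upper bound and is proved here to be exact.

| $p$ | No leader | $\alpha=1/2$, two links | $\alpha=1/2$, general | $\alpha=2/3$, two links | $\alpha=2/3$, general |
|---|---|---|---|---|---|
| 1 | 1.3333 | 1.1429 | **1.2071** | 1.0909 | **1.1547** |
| 2 | 1.6258 | 1.2383 | **1.3852** | 1.1472 | **1.2873** |
| 3 | 1.8956 | 1.3093 | **1.5475** | 1.1869 | **1.4078** |
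| 4 | 2.1505 | 1.3652 | **1.6994** | 1.2170 | **1.5202** |

### 1.2. Related Work

*Stackelberg routing:* The model goes back to Korilis et al. (1997). Roughgarden (2004) proved that on parallel links LLF guarantees $1/\alpha$ in general and $4/(3+\alpha)$ for affine latencies, and that both bounds are best possible. Swamy (2012) obtained bounds for series-parallel and general networks. Karakostas and Kolliopoulos (2009) analyzed SCALE and LLF in multicommodity networks, and proved the affine upper bound that we match. Strategies bounded edgewise by the optimum were studied by Correa and Stier-Moses (2007). For atomic players, see Fotakis (2010) and Bilò and Vinci (2019).

*Lower bounds:* The closest work is that of Bonifaci et al. (2010). They showed that no strategy has bounded PoA under arbitrary latencies, even with one commodity. They also gave the bicriteria bound, the polynomial upper bound for SCALE, and examples showing that their analysis of SCALE is (almost) tight. A bad example for one strategy leaves room for a better strategy. To our knowledge, no lower bound valid against all strategies was known to meet these upper bounds.

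*Techniques:* The primal-dual method is due to Bilò (2018), and we use it in the form given by Benita et al. (2020). Letting selfish routes cross more congestible edges than optimal routes is the mechanism of Braess-type networks (Roughgarden 2006). Our random network combines the deletion method of Erdős (1959) with the standard fact that random bipartite graphs are good samplers.

## 2. Model and Definitions

We write $[n]:=\{1,\dots,n\}$ and fix $\alpha\in(0,1)$ throughout.

**Routing Games.** A *routing game* consists of a directed graph with edge set $E$, a continuous non-decreasing latency function $\ell_e:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ for each edge, and finitely many commodities. Commodity $i$ has a source $s_i$, a sink $t_i$ and a demand $r_i>0$. A flow $x$ assigns non-negative amounts to $s_i$–$t_i$ paths, and $x_e$ is the resulting load of $e$. The *cost* of a path $P$ is $\sum_{e\in P}\ell_e(x_e)$, and the *total latency* is $\mathsf{SUM}(x):=\sum_e x_e\ell_e(x_e)$.

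Let $\mathsf{OPT}(\sigma)$ be the least total latency of a flow routing $\sigma$ times every demand, and let $\mathsf{OPT}:=\mathsf{OPT}(1)$. We denote by $o$ a flow attaining $\mathsf{OPT}$. In a *symmetric congestion game* there is one commodity, and its paths are replaced by an arbitrary family of subsets of $E$.

**Stackelberg Strategies.** A *strategy* is a flow $g$ that routes at most $r_i$ units of each commodity $i$, and $\alpha\sum_i r_i$ units in total. It is *weak* if it routes exactly $\alpha r_i$ units of each commodity. It is *opt-restricted* if $g_e\le o_e$ for all $e$, for some optimum $o$. SCALE is the strategy $g=\alpha o$, which is both weak and opt-restricted.

The *followers* route the remaining demand with a flow $h$ that uses only cheapest paths under the loads $g_e+h_e$. We call $x=g+h$ an *outcome* of $g$. By Beckmann et al. (1956), such flows $h$ exist and are exactly the minimizers of $\Phi(g+h)$, where
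$$\Phi(x):=\sum_e\int_0^{x_e}\ell_e(s)\,ds .$$

**Latency Functions.** A class $\mathcal F$ of latency functions is *admissible* if it contains all non-negative constants and is closed under multiplication by positive scalars. The main example is the class $\mathcal P_p$ of polynomials with non-negative coefficients and degree at most $p$, for an integer $p\ge1$.

**Quality of Outcomes.** The *PoA under an optimal leader* is
$$\mathsf{PoA}_\alpha(\mathcal F):=\sup_{\text{games}}\ \inf_{\text{outcomes }x}\ \frac{\mathsf{SUM}(x)}{\mathsf{OPT}},$$
where the supremum is over games with latencies in $\mathcal F$ and $\mathsf{OPT}>0$, and the infimum is over the outcomes of all strategies. All our bounds hold for every outcome of the strategies concerned, so tie-breaking plays no role.

**Example 1** (Roughgarden 2004, for $p=1$). Route one unit over two parallel links with latencies $(x/(1-\alpha))^p$ and $1$. If the first link cost less than $1$, it would carry all the followers and hence cost at least $1$. So every outcome has total latency at least $1$, whereas $\mathsf{OPT}=1-(1-\alpha)p(p+1)^{-(p+1)/p}$. For $p=1$ the ratio is $4/(3+\alpha)$.

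## 3. Price of Anarchy under an Optimal Leader

We first outline the argument. Let $x=\alpha o+h$ be an outcome of SCALE, and put $k_e:=x_e$ and $l_e:=o_e$. The followers could have used $(1-\alpha)o$, and $h-(1-\alpha)o=x-o$. Since they use cheapest paths,
$$\sum_e (k_e-l_e)\ell_e(k_e)\le0. \tag{1}$$
Now multiply each latency by a variable $a_e\ge0$, and maximize $\mathsf{SUM}(x)$ subject to (1) and $\mathsf{SUM}(o)=1$. The dual of this linear program minimizes $\gamma$ over $\gamma$ and $\lambda\ge0$, subject to
$$\gamma\, l f(l)\ \ge\ \bigl(k+\lambda(l-k)\bigr)f(k) \tag{2}$$
for each triple $(k,l,f)=(k_e,l_e,\ell_e)$.

The leader ensures that only triples with $k\ge\alpha l$ occur. For constant $f$ and $k=\alpha l$, constraint (2) reads $\gamma\ge\alpha+(1-\alpha)\lambda$. With $\theta:=(1-\alpha)/\alpha$, this is the free-flow constraint $\gamma\ge(\theta\lambda+1)/(1+\theta)$ of Benita et al. (2020). Making it tight together with one constraint having $k>l$ leads to
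$$\Gamma_\alpha(\mathcal F):=\sup_{\substack{f\in\mathcal F,\ k>l>0\\ f(k)>0}}\ \frac{(k-\alpha l)f(k)}{(k-l)f(k)+(1-\alpha)\,l f(l)}. \tag{3}$$

**Remark 1.** Expression (3) is the quantity $\gamma_\theta(\mathcal F)$ of Benita et al. (2020), with numerator and denominator multiplied by $\alpha$. Constant functions show that $\Gamma_\alpha(\mathcal F)\ge1$ for admissible $\mathcal F$.

The two tight constraints describe a worst instance. It has congestible edges, with load $k$ in the outcome and $l$ in the optimum, and constant edges that the followers avoid. We therefore give each commodity two paths. The first consists of congestible edges only. The second uses a fraction $\rho$ as many congestible edges, plus a constant edge that makes it slightly more expensive at load $k$.

Two difficulties remain. The leader must be unable to relieve one part of the network more than another, so the paths must be thoroughly mixed. At the same time, their crossings must create no new paths. The following proposition, proved in Appendices A.1 and A.2, achieves both.

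**Proposition 1.** *Let $f$ be a latency function, and let $K>0$, $\rho\in(0,1)$ and $\delta>0$. Put*
$$k:=(1-\alpha+\alpha\rho)K,\qquad b:=(1-\rho)f(k)+\delta .$$
*For all small $\varepsilon>0$ there is a routing game $G_\varepsilon$ on an acyclic network, with latencies that are constants or positive multiples of $f$, whose total demand $W$ satisfies the following as $\varepsilon\to0$.*

*(a) Every outcome $x$ of every strategy has $\mathsf{SUM}(x)/W\ge f(k)-o(1)$, uniformly in $x$.*

*(b) For each fixed $\sigma\ge1$, we have $\mathsf{OPT}(\sigma)/W\le\sigma\bigl(b+\rho f(\sigma\rho K)\bigr)+o(1)$.*

### 3.1. The Main Theorems

**Theorem 1.** *For every admissible class $\mathcal F$, we have $\mathsf{PoA}_\alpha(\mathcal F)=\Gamma_\alpha(\mathcal F)$. More precisely:*

*(i) Every outcome $x$ of SCALE satisfies $\mathsf{SUM}(x)\le\Gamma_\alpha(\mathcal F)\,\mathsf{OPT}$.*

*(ii) For every $M<\Gamma_\alpha(\mathcal F)$, there is a game on an acyclic network with latencies in $\mathcal F$ in which every outcome $x$ of every strategy satisfies $\mathsf{SUM}(x)>M\cdot\mathsf{OPT}$.*

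*Proof.* (i) Assume that $\gamma:=\Gamma_\alpha(\mathcal F)$ is finite, and let $\lambda:=(\gamma-\alpha)/(1-\alpha)\ge1$. We check (2) for all $f\in\mathcal F$ and $k\ge\alpha l$.

- If $l=0$ or $f(k)=0$, the right-hand side of (2) is non-positive.
- If $\alpha l\le k\le l$, then $f(k)\le f(l)$ and
$$k+\lambda(l-k)=l+(\lambda-1)(l-k)\le l+(\lambda-1)(1-\alpha)l=\gamma l .$$
- If $k>l>0$, then $(1-\alpha)(k+\lambda(l-k))=k-\alpha l-\gamma(k-l)$, so (2) follows from (3).

Summing (2) over the edges and using (1) gives $\gamma\,\mathsf{OPT}\ge\mathsf{SUM}(x)$.

(ii) Choose $(k,l,f)$ whose ratio in (3) exceeds $M$. Set $K:=(k-\alpha l)/(1-\alpha)>l$ and $\rho:=l/K$, so that $k=(1-\alpha+\alpha\rho)K$. By Proposition 1 with $\sigma=1$, every outcome in $G_\varepsilon$ satisfies
$$\frac{\mathsf{SUM}(x)}{\mathsf{OPT}}\ge\frac{f(k)-o(1)}{(1-\rho)f(k)+\rho f(l)+\delta+o(1)} .$$
Since $(1-\alpha)(K-l)=k-l$, we have
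$$\frac{f(k)}{(1-\rho)f(k)+\rho f(l)}=\frac{Kf(k)}{(K-l)f(k)+lf(l)}=\frac{(k-\alpha l)f(k)}{(k-l)f(k)+(1-\alpha)lf(l)}>M .$$
It suffices to take first $\delta$ and then $\varepsilon$ small enough. ∎

For arbitrary latencies the PoA is unbounded, and one compares instead with an optimum that must carry more traffic. The first sentence of the next theorem is due to Bonifaci et al. (2010). The second is new.

**Theorem 2.** *Every routing game has a strategy all of whose outcomes satisfy $\mathsf{SUM}(x)\le\mathsf{OPT}(1+\sqrt{1-\alpha})$. For every $\sigma\in[1,1+\sqrt{1-\alpha})$, there is a game in which every outcome of every strategy satisfies $\mathsf{SUM}(x)>\mathsf{OPT}(\sigma)$.*

*Proof.* Let $\sigma=1+\sqrt{1-\alpha}$, so that $\sigma-\alpha=\sigma(\sigma-1)$. Let $o'$ attain $\mathsf{OPT}(\sigma)$ and play $g=\alpha o'/\sigma$. As in (1), we have $\sum_e(x_e-o'_e/\sigma)\ell_e(x_e)\le0$. Hence
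$$\mathsf{SUM}(x)\le\sum_e\frac{o'_e-x_e}{\sigma-1}\,\ell_e(x_e)\le\sum_e o'_e\ell_e(o'_e).$$
The last step holds term by term. Indeed, a term on the left is non-positive if $x_e\ge o'_e$. Otherwise $\ell_e(x_e)\le\ell_e(o'_e)$ and $o'_e-x_e\le(1-\alpha/\sigma)o'_e=(\sigma-1)o'_e$.

Now let $1\le\sigma<1+\sqrt{1-\alpha}$. Then $\sigma^2-2\sigma+\alpha<0$, so we can choose $\rho$ with
$$1-\frac1\sigma<\rho<\frac{1-\alpha}{\sigma-\alpha}.$$
Take $K=1$, so that $k=1-\alpha+\alpha\rho>\sigma\rho$, and let $f(x):=\max\{0,(x-\sigma\rho)/(k-\sigma\rho)\}$. By Proposition 1, every outcome has $\mathsf{SUM}(x)/W\ge1-o(1)$, while $\mathsf{OPT}(\sigma)/W\le\sigma(1-\rho+\delta)+o(1)$. Since $\sigma(1-\rho)<1$, the claim follows for small $\delta$ and $\varepsilon$. ∎

### 3.2. Polynomial Latency Functions

For polynomials, (3) evaluates to the SCALE bound of Bonifaci et al. (2010), which is therefore the exact answer.

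**Theorem 3.** *Let $\tau$ be the unique root of $t^{p+1}-(p+1)t+\alpha p$ in $(1,\infty)$. Then*
$$\mathsf{PoA}_\alpha(\mathcal P_p)=1+\frac{(1-\alpha)p}{(p+1)\tau-p}.$$
*This equals $1+(1-\alpha)/(1+2\sqrt{1-\alpha})$ for $p=1$, and $(1+o(1))(1-\alpha)p/\ln p$ as $p\to\infty$.*

*Proof.* Put $t=k/l$. The reciprocal of the ratio in (3) is
$$1-\frac{1-\alpha}{t-\alpha}\Bigl(1-\frac{f(l)}{f(k)}\Bigr).$$
For $f\in\mathcal P_p$ we have $f(l)/f(k)\ge t^{-p}$, with equality for $f(x)=x^p$. So we must maximize $(1-t^{-p})/(t-\alpha)$ over $t>1$.

This function is positive and vanishes at both ends of the interval. Its stationary points are the roots of the stated polynomial, which is convex and negative at $1$, and so has exactly one root above $1$. Therefore
$$\frac1{\Gamma_\alpha(\mathcal P_p)}=1-\rho_*+\rho_*\tau^{-p},\qquad\text{where }\rho_*:=\frac{1-\alpha}{\tau-\alpha}\in(0,1). \tag{4}$$
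By stationarity, the right-hand side is $1-(1-\alpha)p\,\tau^{-p-1}$. Substituting $\tau^{p+1}=(p+1)\tau-\alpha p$ gives the formula.

For $p=1$ we get $\tau=1+\sqrt{1-\alpha}$. In general $\tau^p=p+1-\alpha p/\tau$, so
$$1+(1-\alpha)p<\tau^p<p+1. \tag{5}$$
Hence $(p+1)\tau-p=1+(p+1)(\tau-1)\sim\ln p$. ∎

The networks of Proposition 1 have many commodities. The next theorem, proved in Appendices A.3 and A.4, gives two settings in which one is enough. In both, the bound is matched by SCALE, since the proof of Theorem 1(i) does not use the network structure.

**Theorem 4.** *Let $M<\Gamma_\alpha(\mathcal P_p)$.*

*(i) There is a single-commodity acyclic network with latencies in $\mathcal P_p$ in which every outcome of every opt-restricted strategy has total latency above $M\cdot\mathsf{OPT}$.*

*(ii) There is a symmetric congestion game with latencies in $\mathcal P_p$ in which every outcome of every strategy has total latency above $M\cdot\mathsf{OPT}$.*

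## 4. Interpretation and Discussion of the Results

### 4.1. Free-Flow Games vs Stackelberg Games

The bold entries of Table 1 are the bounds of Benita et al. (2020) for general $\theta$-free-flow games with $\theta=1$ and $\theta=1/2$. The two-link entries are their bounds for path-disjoint networks. Thus, for polynomial latencies in general networks, optimal control of half of the traffic gives exactly the same worst-case guarantee as users who ignore every route more than twice as long as their shortest one.

### 4.2. Weak vs Unrestricted Leaders

SCALE is a weak strategy, whereas Theorem 1(ii) applies to all strategies. The right to choose which commodities to control therefore has no worst-case value.

Moreover, any flow that sends at most an $\alpha$ fraction of the demand along non-cheapest paths is an outcome of some strategy. So the lower bounds apply to every instrument that leaves a $1-\alpha$ fraction of the users minimizing their own latency. Examples are tolls that only some users pay, and route recommendations that only some users follow.

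### 4.3. General vs Parallel-Link Networks

Without a leader, two parallel links already attain the worst-case PoA (Roughgarden 2003). With an optimal leader and affine latencies, the values for parallel links and for general networks are
$$1+\frac{1-\alpha}{3+\alpha}\qquad\text{and}\qquad1+\frac{1-\alpha}{1+2\sqrt{1-\alpha}} .$$
The second is strictly larger for every $\alpha\in(0,1)$. As $\alpha\to1$, its excess over $1$ is asymptotically four times that of the first. For large degree, the parallel-link value stays at most $1/\alpha$, while in general networks the leader improves the uncontrolled PoA, which is asymptotic to $p/\ln p$, only by a factor tending to $1-\alpha$.

## 5. Concluding Remarks

We have determined the best guarantee of Stackelberg routing in general networks, both as a Price of Anarchy and as a bicriteria bound. In both cases, following a scaled-down optimum is the best possible strategy.

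The exact value for an unrestricted leader in single-commodity networks remains open. By Theorem 4, a strategy with a better guarantee there for polynomial latencies must exceed the optimal flow on some edge, and its analysis must use the fact that the users' options are the paths of a graph.

## Appendix: Omitted Proofs

### A.1. A Sparse Set System with Uniform Loads

**Lemma 1.** *Let $\rho\in(0,1)$, $0<\varepsilon\le1/12$ and $D:=\lceil\varepsilon^{-3}\rceil$. For all large $N$, put $n:=DN$ and $R:=[D]\times[N]$, and call each $\{j\}\times[N]$ a layer. There are a set $I\subseteq[n]$ with $|I|\ge(1-\varepsilon)n$ and sets $A_i,B_i\subseteq R$ for $i\in I$ with the following properties.*

1. *$A_i$ has exactly one element in each layer and $B_i$ has at most one. Moreover, $A_i\cap B_i=\emptyset$ and $\bigl||B_i|/D-\rho\bigr|\le\varepsilon$.*
2. *Each $e\in R$ lies in at most $4D$ of the sets $A_i,B_i$.*
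3. *The bipartite graph $H$ that joins each $i\in I$ to the elements of $A_i\cup B_i$ has no cycle of length at most $2D$.*
4. *For all $u,v\in[0,1]^I$,*
$$\sum_{e\in R}\Biggl|\frac1D\Bigl(\sum_{i:e\in A_i}u_i+\sum_{i:e\in B_i}v_i\Bigr)-\frac1n\sum_{i\in I}(u_i+\rho v_i)\Biggr|\le\varepsilon n .$$

*Proof.* For each $i\in[n]$ and each layer, put a uniformly random element of the layer in $A_i$. With probability $\rho$, also put a uniformly random element of the layer in $B_i$. All choices are independent.

*Uniform loads.* Fix $u,v\in\{0,1\}^n$ and $\chi\in\{-1,1\}^R$, and let
$$Z:=\sum_{i\in[n]}\Bigl(u_i\sum_{e\in A_i}\chi_e+v_i\sum_{e\in B_i}\chi_e\Bigr).$$
This is a sum of $2nD$ independent variables with values in $[-1,1]$, and
$$\mathbb EZ=\frac Dn\sum_i(u_i+\rho v_i)\sum_e\chi_e .$$
By Hoeffding's (1963) inequality,
$$\Pr[Z-\mathbb EZ>\varepsilon nD]\le\exp(-\varepsilon^2nD/4)\le\exp(-3n).$$
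There are $8^n$ triples $(u,v,\chi)$, and $8<\exp(3)$. So, with probability tending to $1$ as $N\to\infty$, none of these events occurs.

For fixed $u,v$, the maximum of $(Z-\mathbb EZ)/D$ over $\chi$ is the left-hand side of property 4 with $I=[n]$. That expression is convex in $(u,v)$, so the bound extends to all $u,v\in[0,1]^n$. It passes to every $I\subseteq[n]$ by setting the other coordinates to zero.

*Deletion.* Call $i$ *bad* if one of the following four events occurs.

- $\bigl||B_i|/D-\rho\bigr|>\varepsilon$. By Chebyshev's inequality, this has probability at most $1/(4D\varepsilon^2)\le\varepsilon/4$.

- Some $e\in A_i\cup B_i$ lies in at least $4D$ of the sets $A_{i'},B_{i'}$ with $i'\ne i$. For fixed $e$, the number $X$ of such sets is independent of $(A_i,B_i)$. It is a sum of independent Bernoulli variables with $\mathbb EX\le2D$, so
$$\Pr[X\ge4D]\le2^{-4D}\,\mathbb E\,2^X\le2^{-4D}\exp(2D)\le2^{-D}.$$
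The event thus has probability at most $2D\cdot2^{-D}\le\varepsilon/8$.

- $A_i\cap B_i\ne\emptyset$. This has probability at most $D/N$.

- $i$ lies on a cycle of length at most $2D$ in the graph $H$ formed with all of $[n]$. A given index is adjacent to two given distinct elements with probability at most $4/N^2$, independently across indices. So the expected number of cycles of length $2r$ is at most $n^{2r}(4/N^2)^r=(2D)^{2r}$. The expected number of indices on short cycles is therefore bounded independently of $N$.

For large $N$, the expected number of bad indices is at most $\varepsilon n/2$. With probability at least $1/2$, there are then at most $\varepsilon n$ of them. Choose a realization in which this holds together with the bound on loads, and let $I$ be the set of indices that are not bad. ∎

### A.2. Proof of Proposition 1

*The network.* Apply Lemma 1 with $\varepsilon<\rho$, so that every $B_i$ is non-empty. Represent the elements of $R$ by vertex-disjoint edges, called *roads*, each with latency $f/D$.

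Each $i\in I$ is a commodity with new terminals $s_i,t_i$ and demand $K/D$. Add new edges, called *connectors of $i$*, to form an $s_i$–$t_i$ path through the roads of $A_i$ in order of layers. Do the same for $B_i$. We also denote these two paths by $A_i$ and $B_i$. The first connector of $B_i$ has constant latency $b$, and all other connectors have latency $0$. The network is acyclic.

*Commodity $i$ has no other path.* Any $s_i$–$t_i$ path alternates between connectors and roads, and its first and last connectors belong to $i$. Suppose that it uses a connector of another commodity, and take a maximal run of consecutive such connectors.

The run has at most $D-1$ connectors, and leads from a road $e$ to a road $e'$ in a later layer. By maximality, both $e$ and $e'$ lie in $A_i\cup B_i$. Each connector in the run joins two roads adjacent in $H$ to its owner. So $e$ and $e'$ are joined in $H-i$ by a walk of length at most $2D-2$. This gives a cycle through $i$ of length at most $2D$, contradicting property 3.

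Hence the path uses only connectors of $i$. Since the road sets $A_i$ and $B_i$ are disjoint, it is one of the two prescribed paths.

*Path costs depend on a single number.* Let $x$ be any flow routing all the demand. Let $u_i$ and $v_i=1-u_i$ be the fractions of commodity $i$ on $A_i$ and $B_i$, and put
$$z:=\frac Kn\sum_{i\in I}(u_i+\rho v_i)\le K .$$
By properties 2 and 4, every road has $x_e\le4K$, and $\sum_{e\in R}|x_e-z|\le\varepsilon Kn$. So at most $\sqrt\varepsilon\,n$ roads have $|x_e-z|>\sqrt\varepsilon K$. Since $f$ is uniformly continuous on $[0,4K]$,
$$\frac1n\sum_{e\in R}|f(x_e)-f(z)|\le\eta,$$
where $\eta$ depends only on $f$, $K$ and $\varepsilon$, and tends to $0$ with $\varepsilon$. Define
$$\mathrm{err}_i:=\varepsilon f(K)+\frac1D\sum_{e\in A_i\cup B_i}|f(x_e)-f(z)| ,$$
where the sum is over roads. By property 1, the path costs satisfy
$$|\mathrm{cost}(A_i)-f(z)|\le\mathrm{err}_i,\qquad|\mathrm{cost}(B_i)-b-\rho f(z)|\le\mathrm{err}_i. \tag{6}$$
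By property 2, the average of $\mathrm{err}_i$ over $I$ is at most $\eta':=\varepsilon f(K)+4\eta/(1-\varepsilon)=o(1)$.

*Part (a).* Let $x$ be an outcome of any strategy. We claim that $f(z)\ge f(k)-o(1)$. There is nothing to prove unless $f(z)<f(k)$. In that case, (6) gives
$$\mathrm{cost}(B_i)-\mathrm{cost}(A_i)>\delta-2\,\mathrm{err}_i .$$
So followers use $B_i$ only if $\mathrm{err}_i>\delta/2$, which holds for at most a fraction $2\eta'/\delta$ of the commodities.

All demands are equal and the leader controls an $\alpha$ fraction of their sum. Hence the average $\bar v$ of the $v_i$ is at most $\alpha+2\eta'/\delta$, and
$$z=K\,\frac{|I|}{n}\bigl(1-(1-\rho)\bar v\bigr)\ge k-o(1).$$
The claim follows because $f$ is monotone and continuous.

By the claim and (6), both paths of commodity $i$ cost at least $f(k)-o(1)-\mathrm{err}_i$. Averaging over the commodities proves (a). None of the error terms depends on $x$.

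*Part (b).* Send all the demand along the paths $B_i$, so that $z=\rho K|I|/n=\rho K-o(1)$, and multiply this flow by $\sigma$. Apply (6) with the function $y\mapsto f(\sigma y)$ in place of $f$, keeping $b$ fixed. The average path cost is $b+\rho f(\sigma\rho K)+o(1)$, and the total flow is $\sigma W$. ∎

### A.3. Proof of Theorem 4(i)

With one commodity, paths can be recombined, and the previous construction fails. Instead, we spread the advantage of the optimum over many nested levels. The leader can unbalance each level only slightly, and these imbalances form a martingale of vanishing variance.

Let $m$ be a large integer, and let $\tau$ and $\rho_*$ be as in Theorem 3 and (4). Put
$$q:=\frac m{m-1},\qquad J:=\Bigl\lceil\frac{\ln(1/\rho_*)}{\ln q}\Bigr\rceil,\qquad\rho:=q^{-J},\qquad t:=\alpha+\frac{1-\alpha}{\rho},\qquad c:=t^p .$$
As $m\to\infty$ we have $J=O(m)$, $\rho\to\rho_*$ and $t\to\tau>1$. By (5), $c<p+1$ for large $m$. Implicit constants depend only on $\alpha$ and $p$.

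*The network.* We define *blocks*, each with a depth, a length $L$ and a width $w$. A block of depth $0$ is a single edge, called a *road*, with latency $L(x/w)^p$.

A block of depth $j\ge1$ has nodes $u_0,\dots,u_{m-1}$ and $v_1,\dots,v_m$, with source $u_0$ and sink $v_m$. At each *position* $i\in[m]$ it contains:

- if $i<m$, an *upper* block of depth $j-1$, length $L/m$ and width $w(m-i)/m$, from $u_{i-1}$ to $u_i$;
- if $i>1$, a *lower* block of depth $j-1$, length $L/m$ and width $w(i-1)/m$, from $v_{i-1}$ to $v_i$;
- a *bypass* edge $(u_{i-1},v_i)$ of length $L/m$ and constant latency $cL/m$;
- if $i<m$, a *ramp* edge $(u_i,v_i)$ of length $0$ and latency $0$.

The game routes one unit through a block of depth $J$, length $1$ and width $1$.

A path through a block passes from the $u$-nodes to the $v$-nodes exactly once, by a bypass or by a ramp. By induction, a block of depth $j$ has the following properties.

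- Every path through it has length $L$. The roads of the path have total length at least $Lq^{-j}$, with equality exactly when the path uses no ramp at any level.
- Its roads satisfy $\sum_eL_ew_e=Lwq^{-j}$, and each of the $m$ positions contributes equally to this sum.

Choose a random road $e$ with probability $L_ew_e/\rho$. Equivalently, descend through the blocks, choosing at each step a uniform position and then one of its sub-blocks in proportion to width. For a unit flow $x$, let $z:=x_e/w_e$. The first property gives $\mathbb Ez\ge1$, and it shows that $\sum_{e'}L_{e'}x_{e'}=1-\rho\,\mathbb Ez$, where the sum is over bypasses. Hence
$$\mathsf{SUM}(x)=c+\rho\,\mathbb E\bigl[z^{p+1}-cz\bigr],\qquad\Phi(x)=c+\rho\,\mathbb E\Bigl[\frac{z^{p+1}}{p+1}-cz\Bigr]. \tag{7}$$

*The optimum.* Let $o$ send $w$ units through every block of width $w$, with $w/m$ on each of its bypasses and nothing on its ramps. This is a flow with $z\equiv1$.

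The function $z^{p+1}-cz$ is strictly convex, with slope $p+1-c>0$ at $1$. Since every unit flow has $\mathbb Ez\ge1$, the flow $o$ is optimal, and
$$\mathsf{OPT}=c(1-\rho)+\rho. \tag{8}$$
Furthermore, every optimum has $z\equiv1$, and therefore uses no ramp. If it sends $y$ units through a block, the two properties give $yLq^{-j}=Lwq^{-j}$, so $y=w$. Flow conservation then fixes the bypass loads. Thus the optimal edge loads are unique.

*A comparison flow.* Fix an opt-restricted strategy $g$. It uses no ramp. In a block of width $w$, it puts some $y_i\in[0,w/m]$ on the bypass at position $i$, so its flow through the block is $Y=\sum_iy_i\le w$. It sends $\sum_{r>i}y_r$ through the upper block at position $i$, and $\sum_{r<i}y_r$ through the lower one.

We construct from the top down a flow $\hat h$ of value $1-\alpha$ that uses no bypass. If $\hat h$ sends $F$ units through a block of depth $j$, define the *index* of that block as
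$$T:=\frac{q^jF+Y}{w}.$$
The top block has index $t$, and the index of a road is its value of $z$ under $g+\hat h$.

Consider a block of depth $j\ge1$ and index $T\ge q$. Put
$$T_i:=T+\frac{Y-my_i}{(m-1)w}.$$
These numbers have average $T$. They satisfy $|T_i-T|\le1/(m-1)$, and hence $T_i\ge1$. We give index $T_i$ to both sub-blocks at position $i$, by sending through them the amounts $F_i^{\uparrow}$ and $F_i^{\downarrow}$ defined by
$$q^{j-1}F_i^{\uparrow}=T_i\,\frac{w(m-i)}m-\sum_{r>i}y_r,\qquad q^{j-1}F_i^{\downarrow}=T_i\,\frac{w(i-1)}m-\sum_{r<i}y_r .$$
We check that this is a flow. First, $F_1^{\downarrow}=F_m^{\uparrow}=0$. Second, $T_iw(m-1)/m=q^{j-1}F+Y-y_i$, so $F_i^{\uparrow}+F_i^{\downarrow}=F$. Third, the ramp at position $i$ must carry $F_{i+1}^{\downarrow}-F_i^{\downarrow}$. Using $T_{i+1}-T_i=m(y_i-y_{i+1})/((m-1)w)$, we find
$$q^{j-1}\bigl(F_{i+1}^{\downarrow}-F_i^{\downarrow}\bigr)=\frac{wT_{i+1}}m-\frac{m-i}{m-1}\,y_i-\frac{i-1}{m-1}\,y_{i+1}\ \ge\ \frac wm\,(T_{i+1}-1)\ \ge\ 0 .$$
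So $F_i^{\downarrow}$ increases from $0$ to $F$, and all amounts are non-negative. We then continue inside each sub-block.

If we reach a block of positive depth with $T<q$, we *stop*. Inside it, at all levels, we split the flow at each position in proportion to width, which uses the ramps uniformly. Each level multiplies the ratio of this flow to the width by $q$. So every road inside has $z\le T+1\le3$ under $g+\hat h$.

Along the random descent, the index, frozen when we stop, is a martingale. It starts at $t$ and makes at most $J$ steps, each of size at most $1/(m-1)$. Its final value is therefore $O(1)$ and has variance at most $J/(m-1)^2=O(1/m)$. Since $t-q$ is bounded away from $0$ for large $m$, Chebyshev's inequality shows that we stop with probability $O(1/m)$. Writing $\hat z$ for the value of $z$ under $g+\hat h$, we conclude that
$$\hat z=O(1)\qquad\text{and}\qquad\mathbb E(\hat z-t)^2=O(1/m). \tag{9}$$

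*The outcome.* Let $\beta(z):=\int_t^z(s^p-t^p)\,ds\ge0$. By (7), $\Phi$ equals $\rho\,\mathbb E\beta(z)$ plus a constant. Any outcome $x=g+h$ satisfies $\Phi(x)\le\Phi(g+\hat h)$. So, by (9),
$$\mathbb E\beta(z)\le\mathbb E\beta(\hat z)=O(1/m).$$
For $0\le s\le t$ we have $t^p-s^p\ge t-s$, because $t\ge1$. Hence $\beta(z)\ge(t-z)_+^2/2$, and so $\mathbb E(t-z)_+=O(m^{-1/2})$.

The convex function $z^{p+1}-cz$ vanishes at $t$, where its slope is $pc$. Thus (7) gives
$$\mathsf{SUM}(x)\ge c-\rho\,pc\,\mathbb E(t-z)_+=c-O(m^{-1/2}),$$
uniformly in $g$. By (8) and (4), the ratio of this bound to $\mathsf{OPT}$ tends to $\Gamma_\alpha(\mathcal P_p)$. ∎

### A.4. Proof of Theorem 4(ii)

Let $\rho:=\rho_*$ and $c:=(1-\alpha+\alpha\rho)^p=(\rho\tau)^p$. Let $\xi\in\{0,1\}^n$ have independent coordinates with mean $\rho$.

The game has unit demand. It has one resource for each value of $\xi$, with latency $\Pr[\xi]\,x^p$, and one further resource with constant latency $(1-\rho)c$. Option $A$ consists of all the resources $\xi$. For $j\in[n]$, option $B_j$ consists of the constant resource and all $\xi$ with $\xi_j=1$.

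If a flow puts $y_0$ on $A$ and $y_j$ on $B_j$, resource $\xi$ has load $x(\xi)=y_0+\sum_jy_j\xi_j$. This is non-decreasing in $\xi_j$, and $\xi_j$ is independent of the other coordinates. Therefore $\mathrm{cost}(A)=\mathbb E[x(\xi)^p]$ and
$$\mathrm{cost}(B_j)=(1-\rho)c+\mathbb E[\xi_j\,x(\xi)^p]\ \ge\ (1-\rho)c+\rho\,\mathrm{cost}(A). \tag{10}$$

Suppose that some outcome had $\mathrm{cost}(A)<c$. By (10), all followers would choose $A$, so $\mathbb E\,x(\xi)\ge1-\alpha+\alpha\rho$. Jensen's inequality would then give $\mathrm{cost}(A)\ge c$, a contradiction. So $\mathrm{cost}(A)\ge c$, and by (10) every option costs at least $c$ in every outcome.

On the other hand, splitting the demand equally among the $B_j$ has total latency $(1-\rho)c+\mathbb E[x(\xi)^{p+1}]$. By the law of large numbers, this tends to $(1-\rho)c+\rho^{p+1}$ as $n\to\infty$. By (4), the limit is $c/\Gamma_\alpha(\mathcal P_p)$. ∎
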